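\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Heat kernels of unimodal convolution semigroups\\ without isotropy or scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate from above and below the density of every symmetric unimodal convolution semigroup on $\Rd$, with no isotropy, scaling or regularity assumed. Both bounds are given by the same explicit integral over ellipsoids. They hold at all times and points, and they differ by a factor and a dilation which depend only on $d$.
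\end{abstract}

\section{Introduction}\label{sec:intro}

Two-sided bounds for transition densities of L\'evy processes are a basic tool in the analysis of nonlocal operators, since Green functions, perturbation series and boundary estimates are built on them. For isotropic unimodal pure-jump processes, Bogdan, Grzywny and Ryznar \cite{BGR} proved that
\begin{equation}\label{eq:bgr}
p_t(x)\approx p_t(0)\wedge \frac{t\psi(1/|x|)}{|x|^d},
\end{equation}
provided the exponent $\psi$ has lower and upper scaling of orders strictly between $0$ and $2$. They left open the orders $0$ and $2$, and they noted that strongly anisotropic semigroups would need a different description. In this paper we remove both isotropy and scaling, and keep unimodality as the only hypothesis.

Let $X$ be a symmetric L\'evy process in $\Rd$, so that $\E e^{i\ip{\xi}{X_t}}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\tfrac12\ip{\xi}{Q\xi}+\int_\Rd\big(1-\cos\ip{\xi}{y}\big)\,\nu(dy).
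\]
Following Kanter \cite{Kanter}, we call $X$ \emph{unimodal} if
\begin{equation}\label{eq:kanter}
\nu=\int u_K\,\Lambda(dK),
\end{equation}
where $u_K$ is the uniform distribution on a symmetric compact convex set $K$ of any dimension, and $\Lambda$ is a measure on such sets. Balls give the isotropic unimodal processes \cite{Wat83}. Segments give all symmetric stable and self-decomposable processes \cite{Kanter,Wolfe}, however singular their L\'evy measures are.

Our main result, Theorem~\ref{th:main}, may be summarized as follows. Whenever $X_t$ has a density,
\begin{equation}\label{eq:main}
p_t(x)\asymp \int_{E\ni x}\frac{e^{-th(E)}\,\omega_t(E)}{|E|}\,dE,\qquad t>0,\ x\in\Rd .
\end{equation}
Here $f\approx g$ means that $f/g$ lies between two positive constants, and $f\asymp g$ means that
\[
C^{-1}g(Cx)\le f(x)\le Cg(x/C).
\]
In \eqref{eq:main} the constant $C$ depends only on $d$. The integral runs over centered ellipsoids, with the measure invariant under linear maps. The function $h(E)$ is a version of Pruitt's function for the norm with unit ball $E$, and $e^{-th(E)}$ is the price of staying in $E$. The weight $\omega_t(E)$ is the price of spreading over all of $E$: at most $d$ large jumps cover some directions, and the remaining directions are reached by a large deviation. Both quantities are written explicitly in terms of $Q$ and $\Lambda$ in \eqref{eq:h}--\eqref{eq:q}.

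The same theorem estimates $\p(X_t\in x+K_0)$ for every symmetric convex body $K_0$, with constants independent of $K_0$ and with no assumption that densities exist. For isotropic processes only balls are needed in \eqref{eq:main}. This gives Corollary~\ref{cor:iso}, which answers the question of \cite{BGR} on the orders $0$ and $2$, with bounds matching up to a dilation. In Corollary~\ref{cor:stab} we show that comparable pairs $(Q,\Lambda)$ yield comparable densities, up to dilations of time and space.

After \cite{BGR}, isotropic processes outside the range of \eqref{eq:bgr} were studied one class at a time. Slowly varying exponents are treated in \cite{GRT}, and orders close to $2$ in \cite{Mimica,BKKL}. For exponentially damped jumps see \cite{CKK}, and for a recent survey see \cite{Survey}. Each of these results requires some regularity of $\psi$ or $\nu$.

Less is known without isotropy. Already stable densities decay at different rates in different directions \cite{PT,Wat07}. The upper bounds of \cite{BS,Sztonyk} assume polynomial bounds for the mass of small balls under $\nu$. The two-sided bounds of \cite{KS} concern the case when one jump dominates. The compound kernel estimates of \cite{Knopova} and the on-diagonal estimates of \cite{GS} are close to our aims, but they assume lower scaling and a comparable spread of the process in all directions. We know of no earlier two-sided estimate valid for the whole class \eqref{eq:kanter}. In the works just mentioned, the process has at time $t$ one deterministic scale. In general both the scale and the shape of $X_t$ are random, and this is why \eqref{eq:main} is an integral over ellipsoids.

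We condition on the sets $K$ from which the jumps are drawn. As in \cite{Kanter}, this makes $X_t$ a mixture of log-concave vectors. A log-concave density is controlled by its Cram\'er transform; comparisons of this kind are well known in convex geometry \cite{KM,LW}. Separating a few large jumps from a part governed by exponential moments is also classical, see \cite{HM,KnS,Sztonyk}. The main step here is to average the conditional estimate with no loss. Bases of maximal determinant reduce the whole configuration to $d$ sets and one direction. The Harris inequality lets large deviations in different directions occur together, and the polynomial growth of the space of ellipsoids controls overlaps.

We indicate the limits of the result. Symmetry is used throughout. The dilation cannot be omitted from \eqref{eq:main}, as Brownian motion shows, but it is immaterial wherever the right-hand side is doubling in $x$. We do not track the growth of $C$ with $d$.

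The paper is organized as follows. In Section~\ref{sec:uni} we represent $X_t$ as a mixture and decide when it has a density. Section~\ref{sec:lc} contains auxiliary results on log-concave densities, tails and bases. In Section~\ref{sec:ell} we define the right-hand side of \eqref{eq:main} and give examples. We then prove the upper bound in Proposition~\ref{pr:upper} and the lower bound in Proposition~\ref{pr:lower}, and draw the consequences.

\section{Unimodality}\label{sec:uni}

Let $d\ge1$. We write $B$ for the closed unit ball and $|A|$ for the Lebesgue measure of $A\subset\Rd$. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $d$ and on the parameter $a$ fixed in Section~\ref{sec:ell}.

Let $\cK$ be the family of compact convex sets $K=-K\subset\Rd$, with the Hausdorff metric. For $K\in\cK$ let $u_K$ be the normalized Lebesgue measure on $K$ in its linear span, and let $U_K$ be a random vector with law $u_K$. The support function of $K$ is
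\[
w_K(\xi)=\max_{y\in K}\ip{\xi}{y}.
\]

\begin{lemma}\label{l:one}
If $K\in\cK$, $\xi\in\Rd$ and $w=w_K(\xi)$, then
\begin{gather}
4^{-d-1}w^2\le \E\ip{\xi}{U_K}^2\le w^2,\label{eq:var}\\
\max\{0,\,w/2-d\log4\}\le\log\E e^{\ip{\xi}{U_K}}\le\min\{w,\,w^2/2\}.\label{eq:lap}
\end{gather}
\end{lemma}
\begin{proof}
Take $z\in K$ with $\ip{\xi}{z}=w$. The set $\frac34z+\frac14K$ lies in $K$, its $u_K$-measure is at least $4^{-d}$, and $\ip{\xi}{\cdot}\ge w/2$ on it. The remaining inequalities follow from symmetry, $|\ip{\xi}{U_K}|\le w$ and $\cosh w\le e^{w^2/2}$.
\end{proof}

Let $\Lambda$ be a measure on $\cK$ which does not charge the set $\{0\}$. By the same argument, \eqref{eq:kanter} defines a L\'evy measure if and only if
\[
\int \big(1\wedge(\operatorname{diam}K)^2\big)\,\Lambda(dK)<\infty,
\]
and we assume this. The representation \eqref{eq:kanter} need not be unique, and we fix any one. Since $X_t$ is described by $tQ$ and $t\Lambda$, \emph{all constructions and proofs are given for $t=1$}.

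A \emph{configuration} is a countable family $\zeta$ of sets from $\cK$, with repetitions counted, such that $\sum_{K\in\zeta}(\operatorname{diam}K)^2<\infty$. Let $G$ be a centered Gaussian vector with covariance $Q$. For a fixed configuration we put
\[
Z_\zeta=G+\sum_{K\in\zeta}U_K,\qquad \varphi_\zeta(\xi)=\log\E e^{\ip{\xi}{Z_\zeta}},
\]
with independent summands, and we denote by $S_\zeta$ the covariance of $Z_\zeta$. By \eqref{eq:lap}, $\varphi_\zeta$ is finite, and it increases when sets are added to $\zeta$. Log-concavity of measures is preserved by convolutions and weak limits \cite{Borell}. Therefore, if $S_\zeta$ is nonsingular, then $Z_\zeta$ has a unique upper semicontinuous log-concave density. It is even, and we denote it by $f_\zeta$.

Let $\eta$ be a Poisson point process on $\cK$ with intensity $\Lambda$. It is almost surely a configuration. Since
\[
\E\prod_{K\in\eta}\widehat{u_K}(\xi)=\exp\Big(-\int(1-\widehat{u_K}(\xi))\,\Lambda(dK)\Big),
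\]
the vector $Z_\eta$ has the law of $X_1$. We use two standard facts \cite[Theorems 4.4 and 20.4]{LP}. The \emph{Mecke formula} states that, for measurable $F\ge0$,
\[
\E\sum_{K_1,\dots,K_k\in\eta}F(K_1,\dots,K_k;\eta)=\int\E F\big(K_1,\dots,K_k;\eta\cup\{K_1,\dots,K_k\}\big)\,d\Lambda^k,
\]
where the sum is over $k$-tuples of distinct points of $\eta$. The \emph{Harris inequality} states that bounded increasing functions of $\eta$ are positively correlated.

\begin{lemma}\label{l:ac}
$X_t$ has a density if and only if
\begin{equation}\label{eq:ac}
Q\xi\neq0\quad\text{or}\quad \nu(\{y:\ip{\xi}{y}\ne0\})=\infty,\qquad\text{for every }\xi\neq0.
\end{equation}
In this case $S_\eta$ is almost surely nonsingular.
\end{lemma}
\begin{proof}
If \eqref{eq:ac} fails for $\xi$, then $\ip{\xi}{X_t}$ has an atom. Assume \eqref{eq:ac}, and split $\eta$ into $d$ independent Poisson processes with intensity $\Lambda/d$. Let $H_j$ be spanned by the range of $Q$ and the sets in the first $j$ of these processes. If $0\ne\xi\perp H_{j-1}$, then
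\[
\Lambda(\{K:w_K(\xi)>0\})=\nu(\{y:\ip{\xi}{y}\ne0\})=\infty,
\]
so $H_j\neq H_{j-1}$ almost surely. Thus $H_d=\Rd$, $S_\eta$ is nonsingular, and $X_1$ has the density $\E f_\eta$.
\end{proof}

To treat densities and probabilities of convex sets together, we fix $K_0\in\cK$. \emph{From now on we assume that either $K_0=\{0\}$ and \eqref{eq:ac} holds, or $K_0$ has nonempty interior.} We put
\begin{equation}\label{eq:mix}
\tilde p_1(x)=\E f_{\eta\cup\{K_0\}}(x)\in[0,\infty],\qquad x\in\Rd,
\end{equation}
and define $\tilde p_t$ accordingly. In the first case $\tilde p_t$ is a version of the density of $X_t$ which is nonincreasing along rays, and we denote it by $p_t$. In the second case
\[
\tilde p_t(x)=\p(X_t\in x+K_0)/|K_0|.
\]

\section{Log-concavity and large deviations}\label{sec:lc}

We write $\varphi^*(x)=\sup_\xi\,(\ip{\xi}{x}-\varphi(\xi))$. The next estimate is of a known type \cite{KM,LW}, and we include a short proof.

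\begin{lemma}\label{l:cramer}
Let $f$ be an even, upper semicontinuous, log-concave probability density, and let $\varphi(\xi)=\log\int e^{\ip{\xi}{z}}f(z)dz$. Then
\[
4^{-d}e^{-2\varphi^*(x)}\le \frac{f(x)}{f(0)}\le 4^de^{-2\varphi^*(x/2)},\qquad x\in\Rd.
\]
\end{lemma}
\begin{proof}
We substitute $z=(x+y)/2$ and use log-concavity, evenness and $f\le f(0)$. This gives
\[
e^{\varphi(\xi)}\ge2^{-d}\sqrt{f(x)}\,e^{\ip{\xi}{x}/2}\int\sqrt{f(y)}\,e^{\ip{\xi}{y}/2}dy\ge2^{-d}\sqrt{f(x)/f(0)}\;e^{\ip{\xi}{x}/2},
\]
and the upper bound follows.

The function $v=\log(f(0)/f)$ is convex and lower semicontinuous, and $v(0)=0$. Hence
\[
\ip{\xi}{z}-v(z)\le\tfrac12v^*(2\xi)-\tfrac12v(z)\le\tfrac12v^*(2\xi)-v(z/2).
\]
By integration, $e^{\varphi(\xi)}\le2^de^{v^*(2\xi)/2}$. Therefore
\[
v(x)=\sup_\xi\big(2\ip{\xi}{x}-v^*(2\xi)\big)\le2\varphi^*(x)+d\log4.\qedhere
\]
\end{proof}

For a centered ellipsoid $E$ we let $\|\cdot\|_E$ be the norm with unit ball $E$.

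\begin{lemma}\label{l:sum}
Let $\zeta$ be a configuration with nonsingular $S_\zeta$. Put $F=S_\zeta^{1/2}B$ and $D_u=\{\varphi_\zeta^*\le u\}$. Then $K\subset CF$ for $K\in\zeta$, and
\[
\tfrac13F\subset D_1,\qquad\varphi_\zeta^*(x)\ge c\|x\|_F^2,\qquad \frac{c}{|F|}\le f_\zeta(0)\le \frac{C}{|F|}.
\]
Furthermore,
\begin{equation}\label{eq:layers}
f_\zeta(x)\le C\sum_{u=1}^\infty\frac{e^{-u}}{|D_u|}\,\ind_{2D_u}(x),\qquad x\in\Rd.
\end{equation}
\end{lemma}
\begin{proof}
Note that $w_F(\xi)^2=\ip{\xi}{S_\zeta\xi}$. By \eqref{eq:var} we have $w_K\le Cw_F$ for $K\in\zeta$. By \eqref{eq:var} and \eqref{eq:lap} we have $\varphi_\zeta\le Cw_F^2$, which gives the lower bound for $\varphi_\zeta^*$.

By symmetry, $\varphi_\zeta\ge\log(1+w_F^2/2)$. Since $\varphi_\zeta$ is convex and vanishes at $0$, we get $\varphi_\zeta\ge(w_F-1)/3$. Thus $\varphi^*_\zeta\le 1/3$ on $\frac13F$. Integrating the inequalities of Lemma~\ref{l:cramer}, we obtain the bounds for $f_\zeta(0)$.

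If $\varphi_\zeta^*(x/2)=\infty$, then $f_\zeta(x)=0$. Otherwise let $u$ be the least positive integer with $x\in2D_u$. Then $f_\zeta(x)\le Ce^{-2u}/|F|$ and $|D_u|\le Cu^{d/2}|F|$, which proves \eqref{eq:layers}.
\end{proof}

We shall need the following converse of Chernoff's bound.

\begin{lemma}\label{l:tail}
Let $Y$ be a symmetric infinitely divisible random variable whose L\'evy measure is concentrated on $[-1,1]$, and let $\Phi(\lambda)=\log\E e^{\lambda Y}$. There is an absolute constant $c>0$ such that
\[
\p(Y\ge b/8)\ge c\exp\Big(-\sup_{\lambda\ge0}\big(3b\lambda-\Phi(\lambda)\big)\Big),\qquad b\ge16.
\]
\end{lemma}
\begin{proof}
Let $\sigma^2=\E Y^2$. We may assume that $\sigma>0$. If $\sigma^2\ge b^2/8$, then $\E Y^4\le3\sigma^4+\sigma^2\le4\sigma^4$. The Paley--Zygmund inequality then gives $\p(Y\ge b/8)\ge\frac12\p(Y^2\ge\sigma^2/8)\ge c$.

Let $\sigma^2<b^2/8$, and choose $\lambda>0$ with $\Phi'(\lambda)=2b$. For $|y|\le1$ we have $y^2(\cosh\lambda y-1)\le y\sinh\lambda y$, so $\Phi''(\lambda)\le\sigma^2+2b\le b^2/4$. By Chebyshev's inequality, the event $\{b\le Y\le3b\}$ has probability at least $3/4$ under the measure $e^{\lambda Y-\Phi(\lambda)}d\p$. Hence $\p(Y\ge b)\ge\frac34e^{\Phi(\lambda)-3b\lambda}$.
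\end{proof}

The last lemma of this section is Auerbach's classical observation.

\begin{lemma}\label{l:basis}
If a compact set $W$ spans $\Rd$, then there are $z_1,\dots,z_d\in W$ such that
\[
|\ip{\xi}{z}|\le d\max_j|\ip{\xi}{z_j}|,\qquad z\in W,\ \xi\in\Rd .
\]
\end{lemma}
\begin{proof}
Maximize $|\det(z_1,\dots,z_d)|$ over $W^d$. By Cramer's rule, every $z\in W$ has coordinates in $[-1,1]$ with respect to this basis.
\end{proof}

\section{Ellipsoids and the L\'evy measure}\label{sec:ell}

Let $\cE$ be the family of ellipsoids $E=M^{1/2}B$, with $M$ positive definite. We equip it with the measure
\[
dE=(\det M)^{-(d+1)/2}dM,
\]
which is invariant under invertible linear maps of $\Rd$.

In the presence of symmetries a smaller family suffices. Let $\Rd=\R^{d_1}\times\dots\times\R^{d_m}$. We speak of the \emph{block case} if $K_0$, the law of $G$ and $\Lambda$-almost every $K$ are invariant under $O(d_1)\times\dots\times O(d_m)$. Then we may instead let $\cE$ consist of the ellipsoids $\{x:\sum_j|x_j|^2/r_j^2\le1\}$, with $dE=\prod_j dr_j/r_j$. All that follows applies to either choice of $\cE$.

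For $E_0\in\cE$ and $\rho\ge1$ we have
\begin{equation}\label{eq:haar}
\int_{E_0\subset E\subset2E_0}dE\ge c,\qquad\int_{\rho^{-1}E_0\subset E\subset\rho E_0}dE\le C\rho^{2d(d+1)}.
\end{equation}
Indeed, by invariance we may take $E_0=B$, and then \eqref{eq:haar} is clear from the formulas for $dE$.

For $E\in\cE$ we consider the truncated L\'evy measure $\nu_E=\int_{K\subset E}u_K\,\Lambda(dK)$, and define
\begin{equation}\label{eq:h}
\begin{gathered}
L(E)=\Lambda(\{K:K\not\subset E\}),\qquad V(E)=\E\|G\|_E^2+\int\|y\|_E^2\,\nu_E(dy),\\
h(E)=L(E)+V(E),\qquad \Phi_E(\xi)=\tfrac12\ip{\xi}{Q\xi}+\int\big(\cosh\ip{\xi}{y}-1\big)\,\nu_E(dy).
\end{gathered}
\end{equation}
These quantities are finite. We now fix
\[
\eps=\frac1{4d^2}\qquad\text{and}\qquad a\ge500d^2 .
\]
One may take $a=500d^2$ everywhere except in the proof of Corollary~\ref{cor:stab}. The sets which are \emph{large} in $E$ form the family
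\[
\cK(E)=\{K\in\cK:\ K\subset E,\ K\not\subset\eps E\}.
\]
Given $k\ge0$ and $K_1,\dots,K_k\in\cK(E)$, we call $\xi\in\Rd$ \emph{free} if
\[
w_{K_i}(\xi)\le\eps w_E(\xi)\qquad\text{for } i=0,1,\dots,k.
\]
The free vectors form a symmetric cone containing $0$. We define
\begin{align}
J_t(E;K_1,\dots,K_k)&=\sup_{\xi\text{ free}}\big(a\,w_E(\xi)-t\Phi_E(\xi)\big)\in[0,\infty],\label{eq:J}\\
\omega_t(E)&=\sum_{k=0}^dt^k\int_{\cK(E)^k}e^{-J_t(E;K_1,\dots,K_k)}\,\Lambda(dK_1)\dots\Lambda(dK_k),\label{eq:omega}\\
q_t(x)&=\int_{E\ni x,\ E\supset K_0}\frac{e^{-th(E)}\,\omega_t(E)}{|E|}\,dE.\label{eq:q}
\end{align}
The term $k=0$ in \eqref{eq:omega} is $e^{-J_t(E)}$. We write $q_t^\theta$ for \eqref{eq:q} with $h$ replaced by $L+\theta V$. Thus $q^1_t=q_t$, and $q_t^\theta$ decreases as $\theta$ grows.

If $0$ is the only free vector, then $J_t=0$. If there is a nonzero free vector, then
\begin{equation}\label{eq:crude}
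e^{-J_t}\le e\,(tV(E))^a .
\end{equation}
This follows from $\Phi_E(\xi)\le V(E)e^{w_E(\xi)}$: when $0<tV(E)<1$, take a free $\xi$ with $w_E(\xi)=-\log(tV(E))$. The other cases are trivial.

\subsection{Examples}\label{sec:ex}

In the examples $K_0=\{0\}$.

\begin{enumerate}
\item\label{ex:iso} Let $X$ be isotropic unimodal. Then $\Lambda$ is a measure on the radii of balls, determined by $\nu(x)=\int_{r\ge|x|}|rB|^{-1}\Lambda(dr)$. We are in the block case with $m=1$, and we write $h(s)=h(sB)$ and $V(s)=V(sB)$. The function $h$ is nonincreasing. One large ball leaves no nonzero free vector. Therefore
\begin{equation}\label{eq:omiso}
\omega_t(sB)=e^{-I_t(s)}+\sum_{k=1}^d\big(t\Lambda((\eps s,s])\big)^k,
\end{equation}
where $I_t(s)=\sup_{\xi}\big(as|\xi|-t\Phi_{sB}(\xi)\big)$.

\item Let $\nu(A)=\int\int_0^\infty\ind_A(r\theta)g_\theta(r)\,dr\,\mu(d\theta)$. Here $\mu$ is a symmetric measure on the unit sphere, and the functions $g_\theta=g_{-\theta}$ are nonincreasing. Then \eqref{eq:kanter} holds with the segments $[-r\theta,r\theta]$ and $\Lambda=-r\,dg_\theta(r)\,\mu(d\theta)$.

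This covers every symmetric self-decomposable process. In particular it covers stable, tempered stable and variance gamma processes with arbitrary spectral measure, and allows the index of stability to depend on the direction. For $g_\theta(r)=r^{-1-\alpha}$ and $Q=0$ we get $h(E)=c_\alpha\int\|\theta\|_E^\alpha\,\mu(d\theta)$.

\item Let $X$ be unimodal, and let $A(s)$ be a bounded measurable matrix function. A linear image of $u_K$ is even and log-concave, so it is a mixture of uniform distributions on its level sets. Hence the L\'evy measure of $\int_0^tA(s)\,dX_s$ has the form \eqref{eq:kanter}. Since our estimates concern one infinitely divisible law at a time, they apply to Ornstein--Uhlenbeck processes driven by $X$, and to the kinetic pair $(\int_0^tX_s\,ds,\,X_t)$.

\item\label{ex:zero} Here is a complete evaluation for a singular L\'evy measure of order $0$. Let $d=2$ and $Q=0$. Let $\Lambda$ be the sum of three copies of $\ind_{(0,1]}(r)\,dr/r$, carried by the segments $[-re_1,re_1]$, the segments $[-re_2,re_2]$ and the discs $rB$. We are in the block case with $m=2$. Let $t\le1/3$, and let $E$ have semi-axes $r_1,r_2$. Then $V(E)\le C$ and $\Lambda(\cK(E))\le C$, and
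\[
e^{-th(E)}\approx(r_1\wedge1)^t(r_2\wedge1)^t(r_1\wedge r_2\wedge1)^t .
\]

Two perpendicular segments with half-lengths at least $r_1/2$ and $r_2/2$ leave no nonzero free vector. A single set can do so only if it is a disc and $r_1\approx r_2$. Together with \eqref{eq:crude}, this gives
\begin{align*}
\omega_t(E)&\le C\big(t^2+t\ind_{\{\eps<r_1/r_2<1/\eps\}}\big)&&\text{for all }r_1,r_2,\\
\omega_t(E)&\ge c\big(t^2+t\ind_{\{1/2<r_1/r_2<2\}}\big)&&\text{for }r_1,r_2\le1.
\end{align*}
If $r_1\vee r_2>1/\eps$, then the longer axis is always free. Taking $|\xi|=1-\log t$ along it, we get $\omega_t(E)\le Ct^2e^{-r_1\vee r_2}$. Integration yields
\begin{equation}\label{eq:ex}
q_t(x)\approx t|x|^{3t-2}+t^2|x_1x_2|^{t-1}(|x_1|\wedge|x_2|)^t,\qquad|x|\le1/4.
\end{equation}
Both terms are homogeneous in $x$. So, by Theorem~\ref{th:main} below, $p_t(x)$ is comparable with \eqref{eq:ex} for small $|x|$, with no dilation.
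\end{enumerate}

\subsection{Estimates}

For $E\in\cE$ let $\eta_E$ consist of those sets of $\eta$ which lie in $E$. The event $\{\eta=\eta_E\}$ has probability $e^{-L(E)}$ and is independent of $\eta_E$. For a fixed configuration $\zeta$ we put $T_E(\zeta)=\E\|Z_\zeta\|_E^2$. By the formulas for the mean and the Laplace functional of a Poisson process,
\begin{equation}\label{eq:annealed}
\E\,T_E(\eta_E)=V(E),\qquad\E\,e^{\varphi_{\eta_E}(\xi)}=e^{\Phi_E(\xi)}.
\end{equation}

We begin with the upper bound. Let $\theta_0=\dfrac{(d+1)^2}{d(d+2)}>1$.

\begin{proposition}\label{pr:upper}
We have $\tilde p_t(x)\le Cq_t^{\theta_0}(x/C)$ for all $t>0$ and $x\in\Rd$.
\end{proposition}
\begin{proof}
We first fix $\eta$ and use the notation of Lemma~\ref{l:sum} for $\zeta=\eta\cup\{K_0\}$. Define $\delta\in(0,1)$ by
\[
\frac1{2d^{3/2}\delta}=(d+2)a+1 .
\]
For an integer $u\ge1$ consider the compact symmetric set
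\[
W=\delta D_u\cup\bigcup_{K\in\zeta}K .
\]
Let $E_0$ be the ellipsoid of least volume containing $W$. By John's theorem \cite{John}, $E_0\subset\sqrt d\operatorname{conv}W$. By uniqueness, $E_0\in\cE$ also in the block case.

Let $E\in\cE$ satisfy $E_0\subset E\subset2E_0$. Then $\eta=\eta_E$ and $K_0\subset E$. By Lemma~\ref{l:sum},
\begin{equation}\label{eq:sand}
\delta D_u\subset E\subset CD_u\qquad\text{and}\qquad T_E(\zeta)\le C.
\end{equation}

Take $z_1,\dots,z_d\in W$ from Lemma~\ref{l:basis}, so that
\begin{equation}\label{eq:cover}
w_E(\xi)\le2d^{3/2}\max_j|\ip{\xi}{z_j}|,\qquad\xi\in\Rd.
\end{equation}
For each $z_j\notin\delta D_u\cup K_0$ we select a set of $\eta$ containing it. Let $K_1,\dots,K_k$ be the distinct selected members of $\eta$ which do not lie in $\eps E$. Then $k\le d$ and $K_1,\dots,K_k\in\cK(E)$. Let $\eta'$ be $\eta$ with these $k$ points removed.

Suppose that $\xi\ne0$ is free for $(E;K_1,\dots,K_k)$. If $z_j\notin\delta D_u$, then $|\ip{\xi}{z_j}|\le\eps w_E(\xi)$. Since $2d^{3/2}\eps<1$, the maximum in \eqref{eq:cover} is attained at a point of $\delta D_u$. By the definition of $D_u$ and by \eqref{eq:lap},
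\[
\big((d+2)a+1\big)w_E(\xi)\le w_{D_u}(\xi)\le u+\varphi_\zeta(\xi)\le u+\varphi_{\eta'}(\xi)+(d+1)\eps w_E(\xi).
\]
As $(d+1)\eps\le1$, we conclude that $u\ge m(\eta')$, where
\[
m(\eta')=\sup_{\xi\text{ free}}\big((d+2)a\,w_E(\xi)-\varphi_{\eta'}(\xi)\big)\ge0 .
\]

We now bound each term of \eqref{eq:layers} by an integral over $E_0\subset E\subset 2E_0$, using \eqref{eq:haar} and \eqref{eq:sand}. We then sum over $u$ for fixed $E$ and $K_1,\dots,K_k$. Since $\sum_{u\ge m}e^{-u}\le2e^{-m}\le2e^{-m/(d+2)}$ for $m\ge0$, we obtain
\[
f_\zeta(x)\le C\int_{E\ni\delta x/2,\ E\supset K_0}\frac{\ind_{\{\eta=\eta_E\}}}{|E|}\sum_{k=0}^d\ \sum_{K_1,\dots,K_k}\ind_{\{T_E(\eta')\le C\}}\,e^{-m(\eta')/(d+2)}\,dE .
\]
The inner sum runs over all $k$-tuples of distinct points of $\eta$ in $\cK(E)$. By \eqref{eq:mix} and the Mecke formula, it remains to show that for fixed $E$ and $K_1,\dots,K_k$,
\begin{equation}\label{eq:goal}
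\E\big[\ind_{\{T_E(\eta_E)\le C\}}\,e^{-m(\eta_E)/(d+2)}\big]\le C'e^{-\theta_0V(E)}e^{-J},
\end{equation}
where $J=J_1(E;K_1,\dots,K_k)$.

For every free $\xi$, by \eqref{eq:annealed} and $\Phi_E\ge0$,
\[
\E e^{-m(\eta_E)}\le e^{\Phi_E(\xi)-(d+2)aw_E(\xi)}\le e^{-(d+2)(aw_E(\xi)-\Phi_E(\xi))}.
\]
Hence $\E e^{-m(\eta_E)}\le e^{-(d+2)J}$.

Next, let $K\subset E$ have dimension $j$. The gauge of $K$ evaluated at $U_K$ has distribution function $r^j$ on $[0,1]$. Thus $v_K:=\E\|U_K\|_E^2\le d/(d+2)$. Let $\lambda=\frac{d+2}d\log(d+2)$. Then $\lambda\ge1+1/d$, and by concavity $1-e^{-\lambda v}\ge(1+1/d)v$ for $0\le v\le d/(d+2)$. Therefore
\begin{align*}
\p(T_E(\eta_E)\le C)&\le e^{\lambda C}\exp\Big(-\lambda\E\|G\|_E^2-\int_{K\subset E}(1-e^{-\lambda v_K})\,\Lambda(dK)\Big)\\
&\le e^{\lambda C}e^{-(1+1/d)V(E)}.
\end{align*}
H\"older's inequality with the exponents $(d+2)/(d+1)$ and $d+2$ gives \eqref{eq:goal}.
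\end{proof}

We turn to the lower bound. Let $\kappa=\eps/(2d)$, and for a configuration $\zeta$ put
\[
m_E(\zeta)=\sup_{x\in\kappa E}\varphi_\zeta^*(x)\in[0,\infty].
\]
By Lemma~\ref{l:cramer}, this number controls $f_\zeta/f_\zeta(0)$ from below on $\kappa E$. The definition of $J$ tests one direction at a time. The next lemma shows that all the directions can be reached at once.

\begin{lemma}\label{l:fill}
Let $E\in\cE$, $K_1,\dots,K_k\in\cK(E)$, $J=J_1(E;K_1,\dots,K_k)$ and $\zeta=\eta_E\cup\{K_0,\dots,K_k\}$. Then
\[
\E e^{-m_E(\zeta)}\ge c\,(1+V(E))^{-d(d+1)}e^{-J/3}.
\]
\end{lemma}
\begin{proof}
We may assume that $J<\infty$ and, after a linear map, that $E=B$. Write $V=V(B)$ and $Y=Z_{\eta_B}$. The vector $Y$ is infinitely divisible, with cumulant function $\Phi_B$ and L\'evy measure concentrated on $B$.

Let $\xi$ be a free unit vector and $b=8(2d+1)$. Since $a\ge18bd$ and $\Phi_B\ge0$,
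\[
3b\lambda-\Phi_B(\lambda\xi)\le\frac{3b}{a}\big(a\lambda-\Phi_B(\lambda\xi)\big)\le\frac J{6d},\qquad\lambda\ge0.
\]
By Lemma~\ref{l:tail},
\begin{equation}\label{eq:dir}
\p(\ip{\xi}{Y}\ge2d+1)\ge ce^{-J/(6d)}.
\end{equation}

The unit balls centered at the points of the lattice $\Gamma=d^{-1/2}\mathbb Z^d$ cover $\Rd$. Let $\pi(y)=\p(|Y-y|\le1)$. The cumulants of the coordinates of $Y$ are at most $V$, and the odd ones vanish. Hence $\E|Y|^{2d+2}\le C(1+V)^{d+1}$, and by Markov's inequality,
\[
\sum_{y\in\Gamma}\pi(y)^{1/2}\le C(1+V)^{(d+1)/2}.
\]
The left-hand side of \eqref{eq:dir} is at most the sum of $\pi(y)$ over those $y\in\Gamma$ for which $\ip{\xi}{y}\ge2d$. So one of these points satisfies
\[
\pi(y)\ge\beta:=c\,(1+V)^{-d-1}e^{-J/(3d)},
\]
and we may assume that $\beta\le1$. Consider the deterministic compact set
\[
W=\{y\in\Gamma:\pi(y)\ge\beta\}\cup\bigcup_{i=0}^k\frac{2d}\eps K_i .
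\]
For every unit vector $\xi$, free or not, there is $z\in W$ with $\ip{\xi}{z}\ge2d$. By Lemma~\ref{l:basis}, there are $z_1,\dots,z_d\in W$ such that
\begin{equation}\label{eq:span}
\max_j|\ip{\xi}{z_j}|\ge2|\xi|,\qquad\xi\in\Rd.
\end{equation}

Let $\mathcal J$ be the set of those $j$ for which $z_j\in\Gamma$ and $\pi(z_j)\ge\beta$. For $j\in\mathcal J$ put
\[
n_j=\sup_{\xi\in\Rd}\big(\ip{\xi}{z_j}-|\xi|-\varphi_{\eta_B}(\xi)\big)\ge0 .
\]
Chernoff's bound gives $\p(|Y-z_j|\le1\mid\eta_B)\le e^{-n_j}$, so $\E e^{-n_j}\ge\beta$. Each $e^{-n_j}$ is an increasing function of $\eta_B$. By the Harris inequality, $n=\sum_{j\in\mathcal J}n_j$ satisfies $\E e^{-n}\ge\beta^d$.

Given $\xi\in\Rd$, take $j$ realizing the maximum in \eqref{eq:span}. If $j\in\mathcal J$, then
\[
\varphi_\zeta(\xi)\ge\varphi_{\eta_B}(\xi)\ge|\ip{\xi}{z_j}|-|\xi|-n_j\ge|\xi|-n .
\]
Otherwise $z_j\in(2d/\eps)K_i$ for some $i$. Then $w_{K_i}(\xi)\ge\eps|\xi|/d$, and \eqref{eq:lap} gives $\varphi_\zeta(\xi)\ge\kappa|\xi|-d\log4$. In both cases $\varphi_\zeta(\xi)\ge\kappa|\xi|-n-d\log4$. Thus $m_B(\zeta)\le n+d\log4$, and $\E e^{-m_B(\zeta)}\ge4^{-d}\beta^d$.
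\end{proof}

One configuration contributes to many ellipsoids. We now control this overlap.

\begin{lemma}\label{l:overlap}
Let $N=(d+1)^2$ and $\zeta=\eta\cup\{K_0\}$. Almost surely,
\[
\int_{E\ni x/\kappa}\frac{e^{-3m_E(\zeta)}}{(1+T_E(\zeta))^N}\,\frac{dE}{|E|}\le Cf_\zeta(x),\qquad x\in\Rd.
\]
\end{lemma}
\begin{proof}
The map $S_\zeta^{-1/2}$ preserves $\cE$ and $dE$, also in the block case. So we may assume that $S_\zeta$ is the identity. By Lemmas~\ref{l:cramer} and~\ref{l:sum}, $e^{-2m_E(\zeta)}\le Cf_\zeta(x)$ whenever $x\in\kappa E$.

Let $r_1\le\dots\le r_d$ be the semi-axes of $E$, and let $\rho(E)=\max\{1/r_1,r_d\}\ge1$. We have $T_E(\zeta)\ge r_1^{-2}$. By Lemma~\ref{l:sum}, $m_E(\zeta)\ge cr_d^2$. Consequently,
\[
\frac{e^{-m_E(\zeta)}}{(1+T_E(\zeta))^N|E|}\le C\rho(E)^{d-2N}.
\]
Since $2N-d>2d(d+1)$, the right-hand side is integrable by \eqref{eq:haar}.
\end{proof}

\begin{proposition}\label{pr:lower}
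We have $\tilde p_t(x)\ge c\,q_t^{1/2}(x/\kappa)$ for all $t>0$ and $x\in\Rd$.
\end{proposition}
\begin{proof}
We take expectations in Lemma~\ref{l:overlap}. We keep only the ellipsoids $E\supset K_0$, and for each of them only the event $\{\eta=\eta_E\}$. With $\zeta_E=\eta_E\cup\{K_0\}$, this gives
\begin{equation}\label{eq:low}
\tilde p_1(x)\ge c\int_{E\ni x/\kappa,\ E\supset K_0}\frac{e^{-L(E)}}{|E|}\,\E\frac{e^{-3m_E(\zeta_E)}}{(1+T_E(\zeta_E))^N}\,dE .
\end{equation}

Fix $E$ and write $V=V(E)$. By \eqref{eq:var}, $\E\|U_K\|_E^2\ge c$ for $K\in\cK(E)$. Hence, for $k\le d$, the number of $k$-tuples of points of $\eta_E$ in $\cK(E)$ is at most $C(1+T_E(\zeta_E))^d$. By the Mecke formula, the expectation in \eqref{eq:low} is at least
\begin{equation}\label{eq:low2}
c\sum_{k=0}^d\int_{\cK(E)^k}\E\frac{e^{-3m_E(\zeta)}}{(1+T_E(\zeta))^{N+d}}\,d\Lambda^k,\qquad\text{where }\zeta=\eta_E\cup\{K_0,\dots,K_k\}.
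\end{equation}

We have $T_E(\zeta)\le d+1+T_E(\eta_E)$, and all the cumulants of $T_E(\eta_E)$ are at most $V$. Thus $\E(1+T_E(\zeta))^{(N+d)/2}\le C(1+V)^{(N+d)/2}$. By H\"older's inequality and Lemma~\ref{l:fill},
\begin{align*}
\E\frac{e^{-3m_E(\zeta)}}{(1+T_E(\zeta))^{N+d}}&\ge\frac{\big(\E e^{-m_E(\zeta)}\big)^3}{\big(\E(1+T_E(\zeta))^{(N+d)/2}\big)^2}\\
&\ge\frac{c\,e^{-J_1(E;K_1,\dots,K_k)}}{(1+V)^{3d(d+1)+N+d}}\ge c\,e^{-V/2}e^{-J_1(E;K_1,\dots,K_k)}.
\end{align*}
So \eqref{eq:low2} is at least $ce^{-V/2}\omega_1(E)$, and the result follows from \eqref{eq:low}.
\end{proof}

Since $q_t^{\theta_0}\le q_t\le q_t^{1/2}$ and $q_t$ is nonincreasing along rays, Propositions~\ref{pr:upper} and~\ref{pr:lower} prove our main result.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $a\ge500d^2$. There is $C=C(d,a)$ such that the following hold for every unimodal L\'evy process $X$ in $\Rd$, all $t>0$ and all $x\in\Rd$.
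\begin{enumerate}
\item[(i)] If $X_t$ has a density, and $q_t$ is given by \eqref{eq:q} with $K_0=\{0\}$, then
\[
C^{-1}q_t(Cx)\le p_t(x)\le Cq_t(x/C).
\]
\item[(ii)] If $K_0$ is a symmetric convex body, and $q_t$ is given by \eqref{eq:q} with this $K_0$, then
\[
C^{-1}|K_0|\,q_t(Cx)\le\p(X_t\in x+K_0)\le C|K_0|\,q_t(x/C).
\]
\end{enumerate}
In the block case both statements also hold with the integral \eqref{eq:q} taken over the invariant ellipsoids.
\end{theorem}

\begin{remark}
The inequalities are understood in $[0,\infty]$. Thus (i) also locates the singularities of $p_t$, such as the coordinate axes in Example~\ref{ex:zero}. At $x=0$ the dilation plays no role, so $p_t(0)\approx q_t(0)$ and $\p(X_t\in K_0)\approx|K_0|q_t(0)$.
\end{remark}

We now specialize to the setting of \cite{BGR}, with no scaling assumed. We use the notation of Example~\ref{ex:iso} and take $a=500d^2$.

\begin{corollary}\label{cor:iso}
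Let $X$ be an isotropic unimodal L\'evy process with $Q\neq0$ or $\nu(\Rd)=\infty$. With a constant depending only on $d$,
\[
p_t(x)\asymp\int_{|x|}^\infty\Big(t\Lambda((\eps s,s])+e^{-I_t(s)}\Big)e^{-th(s)}\,\frac{ds}{s^{d+1}},\qquad t>0,\ x\in\Rd.
\]
In particular, for $x\neq0$ with $th(|x|)\le1$,
\begin{equation}\label{eq:iso2}
p_t(x)\asymp t\nu(x)+\int_{|x|}^\infty e^{-I_t(s)}\,\frac{ds}{s^{d+1}}.
\end{equation}
\end{corollary}
\begin{proof}
The lower bound follows from Theorem~\ref{th:main} by omitting the terms $k\ge2$ in \eqref{eq:omiso}. Since $\Lambda((\eps s,s])\le CV(s)$, the sum in \eqref{eq:omiso} is at most $Ct\Lambda((\eps s,s])e^{(\theta_0-1)tV(s)}$. So the upper bound follows from Proposition~\ref{pr:upper}. By Fubini's theorem,
\[
c\,\nu(x)\le\int_{|x|}^\infty\Lambda((\eps s,s])\,\frac{ds}{s^{d+1}}\le C\nu(\eps x).
\]
Since $h$ is nonincreasing, we get \eqref{eq:iso2}.
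\end{proof}

By \eqref{eq:crude}, the integral in \eqref{eq:iso2} is at most $Cth(|x|)/|x|^d$. Under the global scaling conditions of \cite{BGR} this quantity is comparable with $t\nu(x)$, and \eqref{eq:iso2} reduces to the off-diagonal part of \eqref{eq:bgr}. Without scaling, the integral accounts for Gaussian, Poissonian and intermediate tails.

We conclude with a comparison theorem which needs no doubling condition.

\begin{corollary}\label{cor:stab}
Let $X$ and $X'$ be unimodal L\'evy processes with densities $p_t$ and $p_t'$. Assume that $\gamma^{-1}\Lambda\le\Lambda'\le\gamma\Lambda$ and $\gamma^{-1}Q\le Q'\le\gamma Q$ for some $\gamma\ge1$. There is $C=C(d,\gamma)$ such that
\[
C^{-1}p_{\gamma t}(Cx)\le p'_t(x)\le Cp_{t/\gamma}(x/C),\qquad t>0,\ x\in\Rd.
\]
In particular, every unimodal transition density satisfies $p_{2t}(x)\le Cp_t(x/C)$ with $C=C(d)$.
\end{corollary}
\begin{proof}
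By symmetry it is enough to prove the upper bound. After slowing down $X$ by the factor $\gamma$, we have $\Lambda\le\Lambda'\le\gamma^2\Lambda$ and $Q\le Q'\le\gamma^2Q$. Define $q_t$ with the parameter $a=500d^2$, and $q'_t$ with the parameter $\gamma^2a$. Then $h'\ge h$ and
\[
\gamma^2a\,w_E-t\Phi'_E\ge\gamma^2(a\,w_E-t\Phi_E),
\]
so $J'_t\ge J_t$. Hence $q'_t\le\gamma^{2d}q_t$, and we apply Theorem~\ref{th:main} to both processes. The last assertion is the lower bound for $X'=X$ and $\gamma=2$.
\end{proof}

\end{document}
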